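\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{romexample}{Example}
\renewcommand{\theromexample}{\Roman{romexample}}

\newcommand{\steps}[1]{\begin{center}\small
\renewcommand{\arraystretch}{1.5}\setlength{\arraycolsep}{4pt}
$\begin{array}{c|c|c|c|c}
p,\ q & b_1,\dots,b_4 & A & A^* & t/u_n\\ \hline
#1
\end{array}$\end{center}}

\begin{document}

\title[Truncated Euler products and Ramanujan-type series]{Truncated Euler products and the series for $1/\pi^3$, $1/\pi^4$ and $\zeta(5)$}
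\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short uniform proof of Gourevich's $1/\pi^3$-formula, the $1/\pi^4$-formulas of Cullen and Zhao, a $1/\pi^2$-formula of Sun, and Zhao's series for $\zeta(5)$, all first proved by K.C. Au. They follow from one telescoping identity for rational functions of one variable, and every computation can be done by hand.
\end{abstract}

\maketitle

\section{Introduction}

Series such as Ramanujan's
$$\sum_{n\geq0}\frac{1}{2^{6n}}\frac{(\frac12)_n^3}{(1)_n^3}(42n+5)=\frac{16}{\pi}$$
are explained by modular forms and complex multiplication. No such theory is available for their analogues with higher powers of $\pi$, which are surveyed in \cite{CG}. J. Guillera proved several $1/\pi^2$-formulas with Wilf--Zeilberger (WZ) pairs, but the formulas of higher degree stayed open until K.C. Au \cite{Au} introduced WZ-seeds. The results announced in his introduction are the following five identities, conjectured by B. Gourevich, J. Cullen, Y. Zhao, Z.W. Sun and Y. Zhao, in this order.

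\begin{theorem}[Au]\label{main}
We have
\begin{align}
\sum_{n\geq0}\frac1{2^{6n}}\frac{(\frac12)_n^7}{(1)_n^7}(168n^3+76n^2+14n+1)&=\frac{32}{\pi^3},\label{G}\\
\sum_{n\geq0}\frac1{2^{12n}}\frac{(\frac12)_n^7(\frac14)_n(\frac34)_n}{(1)_n^9}(43680n^4+20632n^3+4340n^2+466n+21)&=\frac{2048}{\pi^4},\label{C}\\
\sum_{n\geq0}\Bigl(-\frac{27}{256}\Bigr)^n\frac{(\frac12)_n^5(\frac14)_n(\frac34)_n(\frac13)_n(\frac23)_n}{(1)_n^9}(4528n^4+3180n^3+972n^2+147n+9)&=\frac{768}{\pi^4},\label{Z}\\
\sum_{n\geq0}\Bigl(\frac4{27}\Bigr)^n\frac{(\frac12)_n^7}{(\frac16)_n(\frac56)_n(1)_n^5}\,\frac{92n^3+54n^2+12n+1}{6n+1}&=\frac{12}{\pi^2},\label{S}
\end{align}
and
\begin{equation}\label{Y}
\sum_{n\geq1}\Bigl(-\frac{2^{10}}{5^5}\Bigr)^n\frac{(1)_n^9\,(5532n^4-5600n^3+2275n^2-425n+30)}{(\frac12)_n^5(\frac15)_n(\frac25)_n(\frac35)_n(\frac45)_n\,n^9}=-380928\,\zeta(5).
\end{equation}
\end{theorem}

Au obtains each formula from a WZ-pair whose second member is produced by Gosper's algorithm; for \eqref{C} it contains a polynomial with $62$ monomials. Each pair leaves a boundary series that has to be evaluated separately, and for \eqref{Y} a further five-parameter identity and colored multiple zeta values are needed. Guillera \cite{Gu} shortened the proofs of \eqref{G} and \eqref{C}. He modifies the pairs, again with computer algebra, so that the series becomes a periodic function of a complex parameter, and then applies Carlson's theorem. Most recently, N. Shalev \cite{Sh1,Sh2} deduced \eqref{C}, \eqref{Z} and \eqref{Y} from four-parameter extensions, which he proves by a certificate, growth estimates and a count of zeros.

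The aim of this article is a proof of Theorem \ref{main} that needs no machine-generated certificate, no deformation of the series and no earlier Ramanujan-type formula. We identify the \emph{partial sums} of each series. For instance, the sum of the first $N$ terms of \eqref{G} is $256$ times the sum, over $j\in\frac14+\mathbb Z$, of the coefficients of $(x-j)^{-2}$ in the partial fraction expansion of
$$x\prod_{k=1}^{N-1}\Bigl(1-\frac{x^2}{k^2}\Bigr)^2\prod_{k=1}^{N}\Bigl(1-\frac{16x^2}{(2k-1)^2}\Bigr)^{-2}.$$
By Euler's products this function tends to $\sin^2\pi x/(\pi^2x\cos^22\pi x)$, and \eqref{G} turns into Leibniz's series for $\pi/4$. The polynomials in Theorem \ref{main} come out as sums of two, three or four factored terms.

Several ingredients are known. Proposition \ref{central}(b) is a form of the contiguous relation behind Dougall's $_7F_6$ sum \cite{Do}, which is also the source of the seeds that Au uses for these series; see \cite{Sp} for its elliptic version. The sums of partial fraction coefficients are the discrete residues of Chen and Singer \cite{CS}. For \eqref{Y} we sum a derivative of a well-poised rational function and estimate the sum by a contour integral, a technique from the work on odd zeta values (\cite{BR}, \cite{Zu}). What appears to be new is the description of the partial sums, and the resulting proof. We do not treat the other examples of \cite{Au} or the extensions in \cite{Sh1,Sh2}.

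Section 2 contains the telescoping identity and the complete proof of \eqref{G}. Section 3 treats \eqref{C}, \eqref{Z} and \eqref{S} in the same way, and Section 4 proves \eqref{Y}.

\section{The central proposition and a motivating example}

\begin{definition}
Let $a_1,\dots,a_6$ be real numbers with sum $2$. A rational function $f$ has \emph{type} $(a_1,\dots,a_6)$ if it is a constant multiple of
$$\frac1x\prod_{k=1}^6\frac{\Gamma(x+a_k)}{\Gamma(x+1-a_k)}.$$
Such a function is $O(x^{-3})$ at infinity. We always regard its type as given, and ignore the order of the entries. If the type is $(y+1,c_1,\dots,c_5)$, we put
$$J_yf=(y+c_1)\cdots(y+c_5)\,\frac{x^2f}{x^2-y^2}.$$
\end{definition}

Types are easy to recognize. An entry $0$, $\frac12$ or $1$ contributes the factor $1/x$, $1$ or $x$ respectively, a pair of entries $\frac14,\frac34$ contributes $1$, and raising an entry from $y$ to $y+1$ multiplies the function by $x^2-y^2$. In particular, if $f$ has type $(p,q+1,b_1,\dots,b_4)$ with $pq\neq0$, then
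$$f^*=\frac{1-x^2/p^2}{1-x^2/q^2}\,f$$
has type $(p+1,q,b_1,\dots,b_4)$. We call the passage from $f$ to $f^*$ the \emph{step} $(p,q)$, and attach to it
$$A=p^2\prod_{k=1}^4(q+b_k),\qquad A^*=q^2\prod_{k=1}^4(p+b_k),\qquad w=\frac{p+q}{p^2}\,\frac{x^2f}{x^2-q^2}.$$
Write $\Delta T(x)=T(x+1)-T(x)$.

\begin{proposition}\label{central}
\textup{(a)} For a step $(p,q)$ from $f$ to $f^*$,
$$J_qf=Aw,\qquad J_pf^*=A^*w,\qquad f^*-f=(q-p)w.$$
\textup{(b)} If $f$ has type $(p+1,q+1,b_1,\dots,b_4)$, then
$$J_pf-J_qf=\tfrac12(p-q)(p+q+1)\,\Delta T,\qquad\text{where}\quad T=\frac{(x-b_1)\cdots(x-b_4)}{(x+p)(x+q)}\,xf.$$
\end{proposition}

\begin{proof}
Part (a) is immediate from $p^2f^*/(x^2-p^2)=q^2f/(x^2-q^2)$.

For (b), put $b_5=p$ and $b_6=q$, so that $b_1+\dots+b_6=0$ and
\begin{equation}\label{T}
T=\text{const}\cdot\prod_{k=1}^6\frac{\Gamma(x+b_k)}{\Gamma(x-b_k)}.
\end{equation}
Let $B(x)=(x+b_1)\cdots(x+b_4)$ and $Q(x)=(x+p)(x+q)B(x)$. By \eqref{T} we have $T(x+1)/T(x)=Q(x)/Q(-x)$, hence
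$$\Delta T=\frac{Q(x)-Q(-x)}{(x^2-p^2)(x^2-q^2)}\,xf.$$
The sextic $Q$ has no $x^5$ term, so $Q(x)-Q(-x)=2x\lambda(x^2)$ with $\deg\lambda\leq1$. Setting $x=p$ and $x=q$ gives $\lambda(p^2)=(p+q)B(p)$ and $\lambda(q^2)=(p+q)B(q)$. Therefore
$$\frac{(p-q)\lambda(x^2)}{(x^2-p^2)(x^2-q^2)}=\frac{B(p)}{x^2-p^2}-\frac{B(q)}{x^2-q^2},$$
first when $pq(p^2-q^2)\neq0$ and then in general by continuity. Now multiply by $(p+q+1)x^2f$.
\end{proof}

Let $L$ be a linear functional on rational functions that vanishes on all differences $\Delta T$. By (b), the number $I(f)=L(J_yf)$ does not depend on the choice of the entry $y+1$. By (a), for every step the number $t=L(w)$ satisfies
\begin{equation}\label{rule}
I(f)=At,\qquad I(f^*)=A^*t,\qquad L(f^*)-L(f)=(q-p)t.
\end{equation}
So when $A\neq0$, the values of $L$ and $I$ at $f$ determine those at $f^*$. In Sections 2 and 3, $L$ is a multiple of a \emph{discrete residue}
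$$D_{\xi,r}(f)=\sum_{j\in\xi+\mathbb Z}\bigl(\text{coefficient of $(x-j)^{-r}$ in the Laurent expansion of $f$ at $j$}\bigr),\qquad r\geq1.$$
This sum is finite and is unchanged by the shift $x\mapsto x+1$, so it vanishes on differences.

We write each series of Theorem \ref{main} as $\sum u_nR(n)$, where $R$ is the cubic or quartic polynomial displayed there. Throughout,
$$h=n+\tfrac12.$$
For each of \eqref{G}--\eqref{S} we give a function $f_1$ and a few steps leading from $f_n$ to $f_{n+1}$, and we prove by induction that
\begin{equation}\label{claim}
L(f_n)=\sum_{k=0}^{n-1}u_kR(k),\qquad I(f_n)=v_nu_n\qquad(n\geq1),
\end{equation}
where $v_n$ is an explicit product.

\begin{romexample}\label{exG}
We prove \eqref{G}, for which $u_{n+1}/u_n=h^7/(64(n+1)^7)$. Take
$$f_1=\frac{x}{(1-16x^2)^2},\qquad L=256\,D_{1/4,2},\qquad v_n=64n^7(h-1),$$
and obtain $f_{n+1}$ from $f_n$ by making the step $(n,-\frac h2)$ twice. Then $f_n$ has type
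$$\bigl(n,\ n,\ 1-\tfrac h2,\ 1-\tfrac h2,\ \tfrac{1-h}2,\ \tfrac{1-h}2\bigr).$$
We have $L(f_1)=1$ and $J_0f_1=f_1/256$. Since $v_1u_1=1/256$, \eqref{claim} holds for $n=1$. Assume it for $n$. The data of the two steps are as follows.
\steps{
n,\ -\frac h2 & n,\ 1-\frac h2,\ \frac{1-h}2,\ \frac{1-h}2 & -\frac12n^4(h-1)^2 & \frac1{16}nh^4(h+1) & -128n^3/(h-1)\\
n,\ -\frac h2 & n+1,\ -\frac h2,\ \frac{1-h}2,\ \frac{1-h}2 & -\frac12n^4h(h+1) & \frac1{16}h^5(h-1) & 16h^3/(h-1)
}
The last column is forced by \eqref{rule}: in the first row $At=v_nu_n$, and $A^*t$ in one row equals $At$ in the next. The last row gives $I(f_{n+1})=A^*t=h^8u_n=v_{n+1}u_{n+1}$. Adding the values of $(q-p)t$, we get
$$\frac{L(f_{n+1})-L(f_n)}{u_n}=(6n+1)\frac{(4n)^3-(2n+1)^3}{2n-1}=(6n+1)(28n^2+8n+1)=R(n).$$
This proves \eqref{claim}.

By Euler's products for sine and cosine, $f_N$ tends to $f_\infty=\sin^2\pi x/(\pi^2x\cos^22\pi x)$. More precisely,
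\begin{equation}\label{E}
f_N=E_Nf_\infty,\qquad E_N(x)=\prod\frac{1-x^2/q^2}{1-x^2/p^2},
\end{equation}
where the product runs over all steps with $n\geq N$, and $E_N\to1$ uniformly on compact subsets of $\mathbb C$. For $j\in\frac14+\mathbb Z$, the coefficient of $(x-j)^{-2}$ in $f_\infty$ is $1/(8\pi^4j)$. Hence
$$L(f_N)=\frac{32}{\pi^4}\sum_{j\in\frac14+\mathbb Z,\ |j|<N/2}\frac{E_N(j)}{j}.$$
For $|x|<N/2$ every factor in \eqref{E} has $|x|<|q|<p$, so it lies in $(0,1]$ and decreases as $|x|$ increases. By Abel's test for uniform convergence, we may order the terms by $|j|$ and let $N\to\infty$ termwise:
$$\sum_{n\geq0}u_nR(n)=\frac{128}{\pi^4}\Bigl(1-\frac13+\frac15-\cdots\Bigr)=\frac{32}{\pi^3}.$$
\end{romexample}

\section{Three further examples}

\subsection{The partial sums}
The tables below list the steps from $f_n$ to $f_{n+1}$ and are read as in Example \ref{exG}. In each of them no $A$ vanishes for $n\geq1$, the first $At$ is $v_nu_n$, each $A^*t$ equals the next $At$, and the last $A^*t$ is $v_{n+1}u_{n+1}$. So \eqref{claim} follows once we check the case $n=1$ and add the values of $(q-p)t/u_n$.

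We define $L(f_\infty)$ by summing over the poles $j$ of $f_\infty=\lim f_N$ in order of increasing $|j|$. Lemma \ref{limit} below shows that $L(f_N)\to L(f_\infty)$, so $L(f_\infty)$ is the sum of the series.

\begin{romexample}\label{exC}
For Cullen's series \eqref{C}, $u_{n+1}/u_n=(4n+1)(4n+3)h^7/(2^{16}(n+1)^9)$. Take
$$f_1=\frac{x(1-x^2)^2}{(1-4x^2)^4},\qquad L=-2048\,D_{1/2,3},\qquad v_n=2^{19}n^9.$$
The type of $f_n$ is $(2n,2n,1-h,1-h,1-h,1-h)$.
\steps{
2n,\ -h & 2n,\ 1-h,\ 1-h,\ 1-h & -32n^5(h-1) & 4nh^5 & -2^{14}n^4/(h-1)\\
2n,\ -h & 2h,\ -h,\ 1-h,\ 1-h & -32n^4h^2 & (4n+1)h^4(h-1) & 2^{11}nh^3/(h-1)\\
2h,\ -h & 2h,\ -h,\ -h,\ 1-h & -32nh^5 & 4h^5(h+1) & -64(4n+1)h^2\\
2h,\ -h & 2h+1,\ -h,\ -h,\ -h & -32h^5(h+1) & (4n+3)h^5 & 8(4n+1)h^2
}
The values of $(q-p)t/u_n$ add up to
$$256n(6n+1)(28n^2+8n+1)+21(4n+1)(2n+1)^3=R(n).$$
With $\varepsilon=x-\frac12$ we have
$$f_1=\frac{9}{2^{13}\varepsilon^4}\Bigl(1-\frac{14}3\varepsilon+\cdots\Bigr),\qquad J_1f_1=\frac3{16}\,\frac{x^2f_1}{x^2-1}=-\frac{9}{2^{17}\varepsilon^4}\Bigl(1+\frac23\varepsilon+\cdots\Bigr).$$
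Both functions are odd, so the pole $-\frac12$ contributes as much as $\frac12$. Thus $L(f_1)=21=R(0)$ and $I(f_1)=\frac3{16}=v_1u_1$. Near $j\in\frac12+\mathbb Z$,
\begin{equation}\label{Cinf}
f_\infty=\frac{\sin^2\pi x}{\pi^2x\cos^4\pi x}=\frac{1+O((x-j)^2)}{\pi^6x\,(x-j)^4},\qquad\text{so}\quad L(f_\infty)=\frac{2048}{\pi^6}\sum_{k\in\mathbb Z}\frac1{(k+\frac12)^2}=\frac{2048}{\pi^4}.
\end{equation}
\end{romexample}

\begin{romexample}\label{exZ}
For Zhao's series \eqref{Z},
$$\frac{u_{n+1}}{u_n}=-\frac{3(3n+1)(3n+2)(4n+1)(4n+3)h^5}{2^{12}(n+1)^9}.$$
Take
$$f_1=\frac{x(1-x^2)}{(1-4x^2)^3},\qquad L=-768\,D_{1/2,3},\qquad v_n=2^{13}n^9.$$
The type of $f_n$ is $(2n,n,1-h,1-h,1-h,\frac12)$.
\steps{
2n,\ -h & n,\ 1-h,\ 1-h,\ \frac12 & 8n^5 & \frac32n(4n+1)h^4 & 1024n^4\\
n,\ -h & 2h,\ -h,\ 1-h,\ \frac12 & -4n^4h^2 & -\frac14(3n+1)h^3 & -384n(4n+1)h^2\\
2h,\ -h & n+1,\ -h,\ -h,\ \frac12 & -8nh^4 & \frac12(3n+2)(4n+3)h^4 & -12(3n+1)(4n+1)h
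}
The values of $(q-p)t/u_n$ add up to
$$-512n^4(6n+1)+48n(4n+1)^2(2n+1)^2+9(3n+1)(4n+1)(2n+1)^2=R(n).$$
Also $L(f_1)=9=R(0)$ and $J_0f_1=-f_1/8$, so $I(f_1)=-\frac98=v_1u_1$. Finally,
$$f_\infty=\frac{\sin^2\pi x}{\pi^2x\cos^3\pi x},\qquad L(f_\infty)=\frac{768}{\pi^5}\sum_{k\in\mathbb Z}\frac{(-1)^k}{k+\frac12}=\frac{768}{\pi^4}.$$
\end{romexample}

\begin{romexample}\label{exS}
For Sun's series \eqref{S}, $u_{n+1}/u_n=16h^7/(3(6n+5)(6n+7)(n+1)^5)$. Take
$$f_1=\frac{x}{(1-4x^2)(1-16x^2)},\qquad L=-24\,D_{1/4,1},\qquad v_n=\tfrac34n^5(36n^2-1)(h-1).$$
The type of $f_n$ is $(n,n,1-h,1-\frac h2,\frac{1-h}2,\frac12)$.
\steps{
n,\ -\frac h2 & n,\ 1-h,\ \frac{1-h}2,\ \frac12 & -\frac1{16}n^3(6n-1)(h-1)^2 & \frac18nh^4 & -12n^2(6n+1)/(h-1)\\
n,\ -h & n+1,\ -\frac h2,\ \frac{1-h}2,\ \frac12 & -\frac3{16}n^3(6n+1)h & \frac12h^5(h-1) & 8h^3/(h-1)
}
The values of $(q-p)t/u_n$ add up to
$$\frac{6n^2(6n+1)^2-(4n+1)(2n+1)^3}{2n-1}=R(n).$$
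Also $L(f_1)=1=R(0)$ and $J_0f_1=f_1/64$, so $I(f_1)=\frac1{64}=v_1u_1$. Finally, since $\sum_{k\in\mathbb Z}(-1)^k/(k+\xi)=\pi/\sin\pi\xi$,
$$f_\infty=\frac{\sin^2\pi x}{\pi^2x\cos\pi x\cos2\pi x},\qquad L(f_\infty)=\frac{6\sqrt2}{\pi^3}\sum_{k\in\mathbb Z}\frac{(-1)^k}{k+\frac14}=\frac{12}{\pi^2}.$$
\end{romexample}

\subsection{Passage to the limit}

\begin{lemma}\label{limit}
In Examples \ref{exC}, \ref{exZ} and \ref{exS}, $L(f_N)\to L(f_\infty)$.
\end{lemma}

\begin{proof}
We use \eqref{E}. The poles that contribute to $L(f_N)$ are the points of $\xi+\mathbb Z$ in the interval $|x|\leq N-\frac12$ in Examples \ref{exC} and \ref{exZ}, and in the interval $|x|<N/2$ in Example \ref{exS}. Let $x$ lie in this interval. Then every factor $y=(1-x^2/q^2)/(1-x^2/p^2)$ of $E_N$ is positive.

In Example \ref{exC}, by \eqref{Cinf}, the term of $L(f_N)$ at $j$ is the term of $L(f_\infty)$ multiplied by $E_N(j)-jE_N'(j)$, which tends to $1$. Since $|q|<p$ and $|x|\leq p/2$, the factors $y_1,y_2,\dots$ of $E_N$ satisfy $y_i\leq1$ and
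$$0\leq-xy_i'=\frac{2(1-y_i)}{1-x^2/p^2}\leq3(1-y_i).$$
Hence $0\leq-xE_N'\leq3\sum_i(1-y_i)y_1\cdots y_{i-1}\leq3$, and dominated convergence applies.

In Examples \ref{exZ} and \ref{exS} the multiplier is $E_N(j)$. By Abel's test, it suffices to show that $E_N$ decreases with $X=x^2$ when $N$ is large. For a step between $f_n$ and $f_{n+1}$, where $n\geq N$, consider
$$(h^2-X)\frac{d\log y}{dX}=\frac{q^2-p^2}{p^2-X}\cdot\frac{h^2-X}{q^2-X}.$$
For every step other than $(n,-h)$ we have $|q|\leq h$ and $|q|/p\to\frac12$ as $n\to\infty$, so this is at most $q^2/p^2-1=-\frac34+o(1)$. For the step $(n,-h)$ it equals $(n+\frac14)/(n^2-X)$, which is at most $1+o(1)$ in Example \ref{exZ} and is $o(1)$ in Example \ref{exS}, uniformly in $x$. The sum over the steps between $f_n$ and $f_{n+1}$ is thus at most $-\frac12+o(1)$ in both examples, and is negative for large $n$.
\end{proof}

\section{The series for $\zeta(5)$}

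For \eqref{Y} we replace the discrete residue by the functionals
$$L_n(g)=1024\sum_{k\geq n}g''\bigl(k+\tfrac12\bigr).$$
If a rational function $T$ is bounded at infinity and has no pole at a half-integer $\geq n+\frac12$, then
\begin{equation}\label{boundary}
L_n(\Delta T)=-1024\,T''\bigl(n+\tfrac12\bigr).
\end{equation}

\begin{romexample}\label{exY}
The function
$$f_n=\frac1{x^3}\prod_{k=1}^n\Bigl(1-\frac{x^2}{(k-\frac12)^2}\Bigr)^3\prod_{k=1}^{2n}\Bigl(1-\frac{x^2}{k^2}\Bigr)^{-1}\prod_{k=1}^n\Bigl(1-\frac{4x^2}{k^2}\Bigr)^{-1}$$
has type $(h,h,h,-2n,-\frac n2,\frac{1-n}2)$. We claim that for $n\geq1$,
\begin{equation}\label{claimY}
L_n(f_n)=380928\,\zeta(5)+\sum_{k=1}^nu_kR(k),\qquad L_n(J_{-2n-1}f_n)=1024\,n^9u_n.
\end{equation}
Together with Lemma \ref{vanish} below, this proves \eqref{Y}.

For $n=1$ we have $u_1=-2^{12}/15$, $R(1)=1812$ and
$$f_1=\frac{(1-4x^2)^2}{x^3(1-x^2)(1-x^2/4)}=\frac1{x^3}-6\Bigl(\frac1{x-1}-\frac2x+\frac1{x+1}\Bigr)+\frac{75}8\Bigl(\frac1{x-2}-\frac2x+\frac1{x+2}\Bigr).$$
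The two brackets telescope under $L_1$, so
$$\frac{L_1(f_1)}{2048}=6\bigl(31\zeta(5)-32\bigr)-6\Bigl(8-\frac8{27}\Bigr)-\frac{75}8\Bigl(\frac8{27}+\frac8{125}\Bigr)=186\,\zeta(5)-\frac{1208}5,$$
which is the first equality in \eqref{claimY}. For the second, apply Proposition \ref{central}(b) to $f_1$ with $(p,q)=(\frac12,-3)$. The entry $-\frac12$ of the type makes $J_{1/2}f_1=0$, so
$$J_{-3}f_1=\frac{21}8\Delta T,\qquad T=\frac{x^2(x-\frac32)^2}{x-3}f_1,\qquad T''\bigl(\tfrac32\bigr)=-3f_1\bigl(\tfrac32\bigr)=\frac{2^{15}}{315}.$$
By \eqref{boundary}, $L_1(J_{-3}f_1)=-2^{22}/15=1024u_1$.

Now let $n\geq2$, assume \eqref{claimY} for $n-1$, and put $s=n-\frac12$. We have
$$\frac{u_n}{u_{n-1}}=-\frac{1024(n-1)^9}{5(5n-1)(5n-2)(5n-3)(5n-4)s^5}.$$
The following three steps lead from $f_{n-1}$ to $f_n$.
\steps{
s,\ -2s & s,\ s,\ 1-\frac n2,\ \frac{1-n}2 & \frac14(5n-3)(5n-4)s^4 & 4n(n+1)s^4 & -20(5n-1)(5n-2)s\\
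s,\ -\frac n2 & s+1,\ s,\ -2s,\ \frac{1-n}2 & \frac18(n^2-1)(5n-2)s^3 & -\frac12n^4s^2 & -640n(5n-1)s^2/(n-1)\\
s,\ -2n & s+1,\ s+1,\ -\frac n2,\ \frac{1-n}2 & \frac54n(5n-1)s^4 & 4n^5(n-1) & 256n^4/(n-1)
}
Here $t=L_{n-1}(w)$. To justify the last column, apply Proposition \ref{central}(b) after each of the three steps, with $p=s$ and with $q=-\frac n2$, $-2n$, $-2n-1$ in turn. Up to a constant and a power of $x$, each function $f$, $w$, $J_yf$ or $T$ that occurs is a product of six gamma quotients with numerators $\Gamma(x+a)$. Three of the parameters $a$ lie in $\{s,s+1\}$, and each of the other three is an integer or is at least $-\frac n2>-s$. So none of these functions has a pole at a half-integer $\geq s$. Moreover, the three factors $1/\Gamma(x-b_k)$ of \eqref{T} with $b_k\in\{s,s+1\}$ give $T$ a zero of order at least three at $s$. By \eqref{boundary}, $L_{n-1}(\Delta T)=0$.

Hence, as before, each $A^*t$ equals the next $At$, and the last $A^*t$ equals $L_{n-1}(J_{-2n-1}f_n)$. The first $At$ is $1024(n-1)^9u_{n-1}$ by the induction hypothesis. This yields the last column, the value $L_{n-1}(J_{-2n-1}f_n)=1024n^9u_n$, and
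\begin{multline*}
\frac{L_{n-1}(f_n-f_{n-1})}{u_n}=15(5n-1)(5n-2)(2n-1)^2\\
+\frac{80n(3n-1)(5n-1)(2n-1)^2-128n^4(6n-1)}{n-1}=R(n).
\end{multline*}
Both $f_n$ and $J_{-2n-1}f_n$ have a triple zero at $s$, so $L_{n-1}$ and $L_n$ agree on them. This proves \eqref{claimY}.
\end{romexample}

\begin{lemma}\label{vanish}
In Example \ref{exY}, $L_n(f_n)\to0$.
\end{lemma}

\begin{proof}
Euler's products and the formula
\begin{equation}\label{gamma}
\prod_{k\geq0}\Bigl(1-\frac{z^2}{(a+k)^2}\Bigr)=\frac{\Gamma(a)^2}{\Gamma(a+z)\Gamma(a-z)}\qquad(a>0)
\end{equation}
give
$$H(z):=\frac{z^2f_n(z)\sin\pi z}{\pi\cos^3\pi z}=\Bigl(\frac{\Gamma(h+z)\Gamma(h-z)}{\Gamma(h)^2}\Bigr)^3\cdot\frac{\Gamma(2h)^2}{\Gamma(2h+z)\Gamma(2h-z)}\cdot\prod_{k=1}^n\frac{k^2}{k^2-4z^2}.$$
The only poles of $H$ with $\Re z>n/2$ are at $j=h,h+1,\dots$. Near such a point $\pi^3\sin\pi z/\cos^3\pi z=-(z-j)^{-3}+O(z-j)$, so $H(z)/z^2$ has residue $-f_n''(j)/(2\pi^4)$. Let $c=(n+1)/2$ and move the line $\Re z=c$ to $\Re z=M$, where $M\to\infty$ through integers. Since $f_n=O(z^{-3})$ and $\sin\pi z/\cos^3\pi z$ decays exponentially in $|\Im z|$, we get
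$$L_n(f_n)=\frac{1024\,\pi^3}{i}\int_{c-i\infty}^{c+i\infty}H(z)\frac{dz}{z^2}.$$
By \eqref{gamma} with imaginary $z$, both $|\Gamma(a+iy)|$ and $|\Gamma(a+iy)/\Gamma(b+iy)|$ are largest at $y=0$ when $0<a<b$. Also $|2z\pm k|\geq2c\pm k>0$ on the line. Hence $|H(z)|\leq|H(c)|$ there, and $|L_n(f_n)|\leq1024\pi^4|H(c)|/c$. Stirling's formula, applied to the three factors of $H(c)$, gives
\[
\lim_{n\to\infty}|H(c)|^{1/n}=\Bigl(\frac{3^{3/2}}4\Bigr)^3\cdot\frac{256}{3^{3/2}\,5^{5/2}}\cdot\frac14=\frac{27}{5^{5/2}}<1.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
We have not used Au's criterion \cite[Theorem 3.3]{Au} for a hypergeometric term $f(a_1,\dots,a_m,k)$ to be a WZ-seed, but its proof can also be condensed. The group $\mathbb Z^{m+1}$ acts by shifts on $V/\Delta_kV$, where $V$ is the space of rational multiples of $f$. Being a seed means that every shift fixes the class of $f$. The stabilizer of this class is a subgroup and contains the unit shift in $k$. It is therefore the whole group exactly when it contains the unit shift in each $a_i$, which is the criterion.
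\end{remark}

\end{document}
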